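\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\La{\Lambda}
\def\D{{\cal D}}
\def\E{{\cal E}}
\def\I{{\cal I}}
\def\LL{{\cal L}}
\def\O{{\cal O}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\q{\mathfrak{q}}
\def\kon{k_{\rm on}}
\def\koff{k_{\rm off}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Coarsening and its failure in a class of mass-conserving systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two-component reaction-diffusion systems that conserve mass are the standard models of cell polarization. They are expected to coarsen completely: no stationary pattern with more than one peak should be stable. This is known for special kinetics that admit a Lyapunov function. We decide the question for general kinetics in one space dimension, and find that the answer depends on parity. A pattern with an even number of peaks on a ring, or of monotone pieces on an interval, is unstable for all kinetics and all diffusion coefficients. So is every periodic pattern on the line. For each odd number, however, and for any unequal diffusion coefficients, there are attachment-detachment kinetics with an asymptotically stable pattern of that type. Both results are obtained by separating the stability problem into a scalar fast part and a slow part that comes from the conservation law.
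\end{abstract}

\section{Introduction}

This paper is concerned with the reaction-diffusion systems
\begin{equation}\label{sys}
\left\{
\begin{array}{rcl}
u_t &=& d\,u_{xx}+f(u,v),\\
v_t &=& D\,v_{xx}-f(u,v),
\end{array}
\right.
\end{equation}
where $d,D>0$ and $f$ is of class $C^2$. The reaction only converts one species into the other. Hence the mass $\int(u+v)\,dx$ is conserved, both on a ring and on an interval with Neumann conditions. Such systems are the minimal models for the polarization of a cell \cite{ots,mje}. There, $u$ is the membrane-bound and $v$ the cytosolic form of a protein, $d<D$, and $f$ typically has the attachment-detachment form
\begin{equation}\label{onoff}
f(u,v)=\kon(u)\,v-\koff(u)\,u ,
\end{equation}
with positive rates and with an attachment rate $\kon$ that increases with $u$.

A nonconstant stationary solution of (\ref{sys}) consists of mirror images of one monotone piece. We say that it has \emph{mode} $n$ if it has $n$ monotone pieces on an interval, or $n$ peaks on a ring. In simulations, peaks compete for mass until only one is left \cite{ots,iom,chiou}. This `winner takes all' behavior is a main reason for using (\ref{sys}) to explain why a cell forms a single front. It leads to the following question.
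\begin{quote}
\emph{Can a stationary solution of (\ref{sys}) of mode $n\ge2$ be stable?}
\end{quote}

The expected answer is no. Brauns, Weyer, Halatek, Yoon and Frey \cite{bwhyf} derived a formal criterion for the competition between well-separated peaks, and concluded that coarsening is generically uninterrupted in two-component systems that conserve mass; see also \cite{wbf}. Rigorous results are available in two situations. The first is that of kinetics such as $f=h(u)+kv$ or $f=h(u+v)+kv$. These admit a Lyapunov function, and a spectral comparison with a scalar variational problem shows that stable solutions on an interval are monotone. This theory is due to Morita and his coauthors \cite{mo,mor,jm,lms}; see \cite{psz} for periodic patterns in related quasi-gradient systems. The second is the shadow limit $D=\infty$, in which stable solutions are monotone for arbitrary kinetics \cite{nis,npy}. Without variational structure, Pogan and Scheel \cite{ps} proved the instability of single spikes on the line, and the stability of single transition layers is studied in \cite{kti,hly}. To our knowledge, the question has remained open for general $f$ and finite $D$, even within the class (\ref{onoff}).

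In section \ref{sec:stab} we show that the expectation is correct for every \emph{even} $n$, and for every periodic pattern on the line (Theorem \ref{th:even}). No assumption on $f$, $d$ or $D$ is needed. In this sense a system (\ref{sys}) can never select a wavelength. For odd $n\ge3$ the pattern is still unstable if $d<D$ and $f_v$ is positive and varies slowly along the pattern (Theorem \ref{th:reg}).

Our main result is that the expectation is false for every \emph{odd} $n\ge 3$ (Theorem \ref{th:odd}). Given any $d<D$ and any $N$, there are kinetics of the form (\ref{onoff}), with smooth positive rates and nondecreasing $\kon$, and a positive periodic pattern that is asymptotically stable in mode $n$ for all odd $n\le N$. Thus, in one and the same system, three or five peaks of a given spacing coexist stably on a ring, while two or four do not.

The method resembles in part, and takes its fast-slow notation from, the work of Doelman, Iron and Nishiura \cite{din} on fronts in a bi-stable equation coupled to a slow field, which in turn builds on \cite{dgk}. These authors write the Evans function as the product of a fast factor, that belongs to a scalar problem, and a slow factor. They determine the slow factor from the jump that a layer produces in the derivative of the slow component, and they exclude Hopf bifurcations by taking imaginary parts. In (\ref{sys}) the role of the slow component is played by $du+Dv$, whatever the values of $d$ and $D$. By the conservation law, the slow factor equals $1$ at the origin. It therefore cannot change the parity of the number of unstable eigenvalues. For even $n$ there is a symmetry class in which the scalar problem has exactly one unstable eigenvalue, and instability follows. For odd $n$ the eigenvalues that drive coarsening come in pairs, which can only be removed by a Hopf bifurcation. We give a condition that excludes such a bifurcation, and then use the jump conditions to construct a system in which it takes place.

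Section \ref{sec:exist} describes the stationary solutions and introduces a singular family of examples. Section \ref{sec:stab} treats the Evans function, the even modes and the scalar part of the spectrum. The odd modes are the subject of section \ref{sec:slfa}. Section \ref{sec:dis} contains some comments and open problems.

\begin{Rem}
The kinetics of Theorem \ref{th:odd} are constructed for the purpose, and contain widely different scales. We do not claim that any of the specific models in \cite{ots,mje,chiou} has stable patterns of mode $n\ge3$.
\end{Rem}

\section{The existence problem}\label{sec:exist}

\subsection{The general case}

Let $(U,V)$ be a nonconstant stationary solution on an interval or a ring. Adding the equations gives $(dU+DV)''=0$. Hence $dU+DV$ equals a constant $\eta$, and
\begin{equation}\label{ode}
dU''+g(U)=0,\qquad g(u)=f\Big(u,\frac{\eta-du}{D}\Big).
\end{equation}
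By uniqueness for (\ref{ode}), $U$ is even about each zero of $U'$, and $U''\neq0$ there. So these zeros are equidistant. We call their distance $\ell$ the half-period. After a translation and a rescaling of $x$, $t$ and $f$, we may assume that
\[
\ell=1,\qquad d=1,\qquad U'(0)=0 .
\]
The new value of $D$ is the old ratio $D/d$. We refer to the resulting $2$-periodic solution on $\R$ as a \emph{pattern}. The solutions of mode $n$ are the restrictions of patterns to $(0,n)$ and to $\T_n=\R/2n\Z$.

The stability of a pattern will depend on $f$ only through the two functions
\begin{equation}\label{Qa}
Q(x)=g'(U(x)),\qquad a(x)=\frac1D f_v(U(x),V(x)),
\end{equation}
which are even about every integer. They can be prescribed independently.

\begin{Lem}\label{lem:real}
Let $y\in C^\infty[0,1]$ be positive on $(0,1)$, and equal to a positive multiple of $x$ near $0$ and of $1-x$ near $1$. Let $a\in C^\infty[0,1]$ be positive, nondecreasing, and constant near $0$ and near $1$. Then there are smooth positive functions $\kon$, $\koff$ on $[0,\infty)$, with $\kon$ nondecreasing, such that (\ref{sys}), (\ref{onoff}) has a positive pattern with $U'=y$, $Q=-y''/y$ and $f_v/D=a$ on $(0,1)$.
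\end{Lem}

\begin{proof}
Put $U(x)=1+\int_0^xy$ on $[0,1]$, and extend $U$ evenly about each integer. It is quadratic near the integers, and therefore smooth. Since $U$ increases on $[0,1]$, and $U''$ and $a$ are constant near the endpoints, we have $-U''=g(U)$ and $a=\tilde a(U)$ for smooth functions $g$, $\tilde a$ on $[U(0),U(1)]$. Take $\eta>U(1)$ so large that $\tilde a(u)(\eta-u)>g(u)$ on this interval, and set
\[
V=\frac{\eta-U}{D},\qquad \kon(u)=D\tilde a(u),\qquad \koff(u)=\frac{\tilde a(u)(\eta-u)-g(u)}{u}.
\]
Extend the rates to $[0,\infty)$ with the required properties. Then $f(u,(\eta-u)/D)=g(u)$ on the range of $U$, so $(U,V)$ is a pattern. The formula for $Q$ follows by differentiating (\ref{ode}).
\end{proof}

\subsection{A singular family}\label{sec:family}

Let $D>1$, and put
\begin{equation}\label{beta}
\beta=1-1/D .
\end{equation}
Our examples depend on two constants $A,b>0$, to be fixed in Lemma \ref{lem:net}, and on two small parameters $0<\delta\ll\eps\ll1$. Set
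\[
r=\eps^3,\qquad J_0=[r,\,r+\eps],\qquad J_1=[1-r-b^2\eps,\,1-r].
\]
We choose the following smooth functions on $[0,1]$. Here and below $\|\cdot\|$ is the $L^2$ norm.
\begin{itemize}
\item For $i=0,1$, the function $e_i\ge0$ has support $J_i$, is positive in the interior of $J_i$, and is first nondecreasing and then nonincreasing. It satisfies $\|e_i\|=1$ and $\big\|e_i-|J_i|^{-1/2}1_{J_i}\big\|\le\eps$.
\item The function $h$ is positive on $(0,1)$. It equals $2x/\sqrt r$ on $[0,r]$, it equals $1$ between $J_0$ and $J_1$, and it equals $2(1-x)/\sqrt r$ on $[1-r,1]$.
\item The function $a$ is as in Lemma \ref{lem:real}, and
\begin{equation}\label{achoice}
\|\beta\sqrt\eps\,a-Ae_1\|=\O(\eps).
\end{equation}
\end{itemize}
To obtain (\ref{achoice}), let $\beta\sqrt\eps\,a$ be $\eps$ plus a slight mollification of the step function $A|J_1|^{-1/2}1_{[1-r-b^2\eps,\,1]}$. The part of this function on $[1-r,1]$ has norm $A\eps/b$.

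We apply Lemma \ref{lem:real} with this $a$ and with
\begin{equation}\label{ychoice}
y=e_0+e_1+\delta h .
\end{equation}
From now on $y$ stands for $|U'|$ on all of $\R$, and $h$ is extended evenly about the integers. The pattern has a narrow dip at each even integer and a narrow peak at each odd integer, and is almost constant in between. On either side of an integer $k$ lies a reflected and translated copy of $e_0$ (if $k$ is even) or $e_1$ (if $k$ is odd). We denote the copy on the right by $e_k^+$ and that on the left by $e_k^-$. Their supports $J_k^\pm$ are the \emph{layers}, and the intervals between the layers are the \emph{plateaus}. Note that $Q=0$ on the plateaus. With
\[
(A_k,b_k)=(0,1)\ \text{ for even }k,\qquad (A_k,b_k)=(A,b)\ \text{ for odd }k,
\]
we have on $\T_n$, as $\eps\to0$,
\begin{equation}\label{weights}
\Big\|\beta\sqrt\eps\,a-\sum_{k,\pm}A_ke_k^\pm\Big\|=\O(\eps),\qquad \eps^{-1/2}\int e_k^\pm\,dx\to b_k .
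\end{equation}

\section{The stability of patterns}\label{sec:stab}

We return to an arbitrary pattern and arbitrary $D>0$. A perturbation $(\phi,\psi)e^{\la t}$ of $(U,V)$ satisfies
\begin{equation}\label{orig}
\la\begin{pmatrix}\phi\\ \psi\end{pmatrix}=\begin{pmatrix}\phi''\\ D\psi''\end{pmatrix}+B(x)\begin{pmatrix}\phi\\ \psi\end{pmatrix},\qquad
B=\begin{pmatrix}f_u&f_v\\-f_u&-f_v\end{pmatrix}.
\end{equation}
In terms of $\mu=\phi+D\psi$, and with $\beta$ as in (\ref{beta}), this becomes
\begin{equation}\label{lin}
\la\phi=L\phi+a\mu,\qquad \mu''=\la\,(\beta\phi+\mu/D),\qquad L=\partial_x^2+Q .
\end{equation}
We call the scalar operator $L$ the fast part of the problem; note that $LU'=0$. The mass of the perturbation is $\int(\beta\phi+\mu/D)\,dx$. It vanishes for each eigenfunction with $\la\ne0$.

\subsection{The Floquet decomposition}

Let $\LL_\theta$ be the operator on the right-hand side of (\ref{orig}), acting on functions with $\Phi(x+2)=e^{2i\theta}\Phi(x)$. It is sectorial and has compact resolvent, and its eigenvalues depend continuously on $\theta$ and on the coefficients. The spectrum on $\R$ is the union of the spectra of all $\LL_\theta$ \cite{gar}. The spectrum on $\T_n$ is the union over $\theta=\pi j/n$, $j=0,\dots,n-1$. The Neumann problem on $(0,n)$ is the restriction of the problem on $\T_n$ to even functions.

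For odd $n\ge3$ the admissible value
\[
\theta_n=\frac\pi2\Big(1-\frac1n\Big)
\]
will be important. If $\Phi$ is an eigenfunction of $\LL_{\theta_n}$, then $\Phi(x)+\Phi(-x)\not\equiv0$, since the two terms have different multipliers. So each eigenvalue of $\LL_{\theta_n}$ is an eigenvalue on $(0,n)$ as well as on $\T_n$.

Taking the inner product of (\ref{orig}) with $(\phi,\psi)$ shows that
\begin{equation}\label{bound}
|\la|\le\max_x|B(x)|\qquad\text{for all eigenvalues with }\re\la\ge0 .
\end{equation}
This holds for Floquet, Neumann and Dirichlet conditions, and for any matrix $B$.

\subsection{The Evans function}

We consider (\ref{lin}) on a single half-period, with a Neumann condition at one end and a Dirichlet condition at the other:
\begin{equation}\label{ND}
\phi'(0)=\mu'(0)=0,\qquad \phi(1)=\mu(1)=0 .
\end{equation}
For solutions that satisfy the conditions at $x=0$, let $\D(\la)$ be the determinant of the linear map $(\phi,\mu)(0)\mapsto(\phi,\mu)(1)$. This Evans function is entire and real on the real axis, and its zeros are the eigenvalues of (\ref{lin}), (\ref{ND}). Let $t_1(\la)$ be the value at $x=1$ of the solution of $L\phi=\la\phi$ with $\phi(0)=1$, $\phi'(0)=0$. As in \cite{din}, we write
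\[
\D(\la)=t_1(\la)\,t_2(\la),
\]
which defines a meromorphic slow factor $t_2$.

\begin{Lem}\label{lem:signs}
We have $t_1(0)<0$ and $t_2(0)=1$. Both $\D(\la)$ and $t_1(\la)$ are positive for large real $\la$.
\end{Lem}

\begin{proof}
If $L\phi=0$, the Wronskian $\phi U''-\phi'U'$ is constant. Thus $t_1(0)=U''(0)/U''(1)$. This is negative, because $U$ has a minimum at one end of $[0,1]$ and a maximum at the other. For $\la=0$ the second equation of (\ref{lin}) makes $\mu$ constant. The map in the definition of $\D$ is then triangular, with diagonal entries $t_1(0)$ and $1$.

The change from $(\phi,\psi)$ to $(\phi,\mu)$ is a constant conjugation, so $\D$ may be computed from (\ref{orig}). Fix $\la>\max|B|$ and replace $B$ by $\tau B$, $0\le\tau\le1$. By (\ref{bound}) the determinant does not vanish for any $\tau$. For $\tau=0$ it equals $\cosh\sqrt\la\,\cosh\sqrt{\la/D}>0$. The same argument applies to $t_1$.
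\end{proof}

Comparing the signs of an Evans function at the origin and at infinity is a classical test for instability \cite{ev,pw}. Here it gives a result that is independent of the kinetics.

\begin{Theorem}\label{th:even}
Let $f\in C^2$ and $d,D>0$ be arbitrary, and let $(U,V)$ be a pattern of (\ref{sys}). There is a $\la_*>0$ with the following properties.

{\bf (i)} For every even $n$, $\la_*$ is an eigenvalue on $(0,n)$ and on $\T_n$, with an eigenfunction of zero mass. Thus every stationary solution of even mode is unstable.

{\bf (ii)} The number $\la_*$ belongs to the spectrum of the pattern on $\R$.

\noindent Moreover, the pattern is unstable in mode $n$ for all sufficiently large odd $n$.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:signs}, $\D$ has a zero $\la_*>0$. Extend the corresponding eigenfunction $\Phi$ evenly about $x=0$ and oddly about $x=1$. Since $Q$ and $a$ are even about both points, we obtain an even solution of (\ref{lin}) on $\R$ with $\Phi(x+2)=-\Phi(x)$. It is $4$-periodic, and its derivative vanishes at all even integers. This proves (i). It also shows that $\la_*$ is an eigenvalue of $\LL_{\pi/2}$, which gives (ii). The last statement follows because $\theta_n\to\pi/2$.
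\end{proof}

Nonlinear instability on $(0,n)$ and $\T_n$ follows from \cite[section 5.1]{henry}.

\subsection{The fast eigenvalues}

For the family of section \ref{sec:family} we need precise information on $L$. The layers interact only weakly, so each of them contributes one small eigenvalue, as in the theory of metastable patterns \cite{cp,fh}. For $z=(z_k^\pm)\in\mathbb{C}^{4n}$, $k\in\Z/2n\Z$, we define the symmetric matrix $\I$ by
\begin{equation}\label{defI}
(\I z)_k^\pm=z_{k\pm1}^\mp-z_k^\pm+2\,(z_k^++z_k^-).
\end{equation}

\begin{Lem}\label{lem:fast}
Fix $A$, $b$ and $N$. For each small $\eps$ there is a $\delta\in(0,\eps)$, with $\delta\max h\le\eps$, such that the following holds for all $n\le N$. The operator $L$ on $L^2(\T_n)$ has a spectral subspace $E$ of dimension $4n$, and $L\le-\delta$ on $E^\perp$. The space $E$ has an orthonormal basis $\tilde e_k^\pm$ with $\|\tilde e_k^\pm-e_k^\pm\|\le\eps$. In this basis $L|_E$ has the matrix $\delta^2\I_\eps$, where $\I_\eps=\I+\O(\eps)$.
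\end{Lem}

\begin{proof}
In this proof $\eps$ and $n$ are fixed and $\delta\to0$; all constants may depend on $\eps$ and $n$. Let $\q(\phi)=\int(|\phi'|^2-Q|\phi|^2)\,dx$ be the form of $-L$. On a layer, $y''+Qy=0$ gives
\[
|\phi'|^2-Q|\phi|^2=y^2|(\phi/y)'|^2+\big(y'|\phi|^2/y\big)' .
\]
At the endpoints of the layers, $y'/y$ equals $\pm1/r$ at $x=k\pm r$, and vanishes otherwise. Since $Q=0$ on the plateaus,
\begin{equation}\label{form}
\q(\phi)=\E(\phi)-\frac1r\sum_{k,\pm}|\phi(k\pm r)|^2,\qquad
\E(\phi)=\int_{\rm layers}y^2|(\phi/y)'|^2dx+\int_{\rm plateaus}|\phi'|^2dx .
\end{equation}

For $z\in\mathbb{C}^{4n}$, let $\phi_z$ be the continuous function that equals $z_k^\pm y$ on $J_k^\pm$ and is affine on each plateau. Then $\phi_z\to\sum z_k^\pm e_k^\pm$ in $L^2$. We have $y(k\pm r)=2\delta\sqrt r$, and $y=\delta$ on the long plateaus, whose length is $l=1+\O(\eps)$. Hence (\ref{form}) gives
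\begin{equation}\label{q0}
\q(\phi_z)=\delta^2\q_0(z),\qquad \q_0(z)=\frac1l\sum_k|z_k^+-z_{k+1}^-|^2-2\sum_k|z_k^++z_k^-|^2 .
\end{equation}
For $l=1$, $\q_0$ is the form of $-\I$.

Choose a maximum point of $e_k^\pm$ in each layer, and let $X$ be the space of $H^1$ functions that vanish at these $4n$ points. Every $\phi\in H^1$ has a unique decomposition $\phi=\phi_z+\chi$ with $\chi\in X$. Let $\chi\in X$, and let $x$ be an endpoint of a layer $J$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{edge}
|\chi(x)|^2\le h(x)^2\,\E(\chi)\int_J\frac{\delta^2}{y^2}\,dx=o(1)\,\E(\chi).
\end{equation}
Here we used dominated convergence: $\delta/y\le1/h$, and $\delta/y\to0$ in the interior of $J$. If $x\in J$ and $x'$ lies between $x$ and the chosen maximum point, then $y(x)\le Cy(x')$. This implies $|\chi(x)|^2\le C\E(\chi)$ on $J$. By (\ref{edge}) the same bound holds on the plateaus. Thus there is a $\gamma>0$, independent of $\delta$, such that
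\begin{equation}\label{gap}
\q(\chi)\ge\tfrac12\E(\chi)\ge\gamma\|\chi\|^2,\qquad \chi\in X .
\end{equation}
Since $\phi_z/y$ is constant on the layers and $\phi_z$ is affine on the plateaus, the mixed term $\q(\phi_z,\chi)$ is a sum of endpoint values of $\chi$ with coefficients $\O(\delta)|z|$. So (\ref{edge}) yields
\begin{equation}\label{cross}
|\q(\phi_z,\chi)|\le o(\delta)\,|z|\,\q(\chi)^{1/2}.
\end{equation}
As $|z|\le C(\|\phi\|+\|\chi\|)$, we obtain from (\ref{q0}), (\ref{gap}) and (\ref{cross}) that
\begin{equation}\label{lower}
\q(\phi)\ge-C\delta^2\|\phi\|^2+\tfrac14\q(\chi).
\end{equation}

By the min-max principle, (\ref{q0}), (\ref{gap}) and (\ref{lower}) show that the lowest $4n$ eigenvalues of $-L$ are $\O(\delta^2)$, and that all others are at least $\gamma$. Let $E$ be the spectral subspace of the former, and let $\phi=\phi_z+\chi\in E$ have norm $1$. Then (\ref{lower}) gives $\|\chi\|=\O(\delta)$. Therefore
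\[
\q(\chi)=-\langle L\phi,\chi\rangle-\q(\phi_z,\chi)=\O(\delta^3)+o(\delta)\,\q(\chi)^{1/2},
\]
so that $\q(\chi)=o(\delta^2)$. It follows that
\[
\q(\phi)=\delta^2\q_0(z)+o(\delta^2),\qquad \Big\|\phi-\sum z_k^\pm e_k^\pm\Big\|=o(1).
\]
Hence $\phi\mapsto z$ differs by $o(1)$ from a unitary map $E\to\mathbb{C}^{4n}$, namely its polar factor. The preimages of the unit vectors under this unitary map form the required basis, once $\delta$ is small enough.
\end{proof}

From now on $\delta=\delta(\eps)$ is as in Lemma \ref{lem:fast}.

\section{Slow-fast eigenvalues and Hopf bifurcations}\label{sec:slfa}

For odd $n$ the value $\theta=\pi/2$ is not admissible, and Theorem \ref{th:even}(i) does not apply. The operator $L$ is still unstable for $\theta=\theta_n$. Moreover, no eigenvalue of $\LL_{\theta_n}$ can pass through the origin. Indeed, $\la=0$ in (\ref{lin}) forces $\mu=0$ and then $L\phi=0$, while both Floquet multipliers of $L\phi=0$ are $1$ because $LU'=0$. So everything depends on whether the slow field can move eigenvalues across the imaginary axis elsewhere.

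\subsection{The regular case}

\begin{Theorem}\label{th:reg}
Let $d<D$, and let $n\ge3$ be odd. Consider a pattern with half-period $\ell$ along which $f_v>0$ and
\[
\Big|\frac{d}{dx}\log f_v(U(x),V(x))\Big|\le\frac\pi\ell\Big(1-\frac1n\Big).
\]
Then the solutions of mode $n$ on the interval and on the ring are unstable.
\end{Theorem}

\begin{proof}
In our scaling, the assumptions say that $\beta>0$, $a>0$ and $|a'/2a|\le\theta_n$. Replace $a$ by $\tau a$ in (\ref{lin}), $0\le\tau\le1$, and take $\theta=\theta_n$. We have just seen that $0$ is never an eigenvalue. Suppose that $\la=i\omega$ is an eigenvalue, with $\omega\neq0$ real. All integrals below are over one period. The first equation of (\ref{lin}) gives $\im\int\tau a\mu\bar\phi\,dx=\omega\|\phi\|^2$. We multiply the second equation by $\tau a\bar\mu$, integrate, and take the real part. With $\nu=\sqrt a\,\mu$ this gives
\[
-\tau\int\Big(|\nu'|^2-\Big(\frac{a'}{2a}\Big)^2|\nu|^2\Big)dx=\beta\omega^2\|\phi\|^2 .
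\]
The left-hand side is nonpositive, since the Floquet condition implies $\|\nu'\|\ge\theta_n\|\nu\|$. Thus $\phi=0$, and then $\mu''=i\omega\mu/D$ gives $\mu=0$.

Together with (\ref{bound}), this shows that the number of eigenvalues with $\re\la>0$ is independent of $\tau$. For $\tau=0$ the system is triangular, and each positive eigenvalue of $L$ is an eigenvalue of (\ref{lin}). By Lemma \ref{lem:signs}, $t_1$ has a positive zero, so $L$ has a positive eigenvalue for $\theta=\pi/2$. The largest eigenvalue of a Hill operator $L$ is a decreasing function of $\theta\in[0,\pi/2]$ \cite{east}. It is therefore also positive for $\theta=\theta_n$.
\end{proof}

\subsection{The singular case: the reduced problem}

In the family of section \ref{sec:family} the coefficient $a$ is far from slowly varying. We will prove that its critical eigenvalues have the form $\la=\delta^2\La$, and that they are governed by the finite system
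\begin{align}
\La z_k^\pm&=(\I z)_k^\pm+A_km_k,\label{net1}\\
m_{k+1}-2m_k+m_{k-1}&=\La\,b_k\,(z_k^++z_k^-),\qquad k\in\Z/2n\Z. \label{net2}
\end{align}
Here $z_k^\pm$ is the amplitude of $\phi$ in the layer $J_k^\pm$, and $m_k$ is the rescaled value of $\mu$ at $x=k$. Equation (\ref{net2}) matches the jump in the slope of the slow field at $x=k$ with the contribution of the two layers there, as in \cite{din} and in the method of \cite{nf}. The neutral modes that correspond to mass and translation are removed by the conditions
\begin{equation}\label{constr}
\sum_kb_k\,(z_k^++z_k^-)=0,\qquad\sum_k(-1)^k(z_k^+-z_k^-)=0 .
\end{equation}

\begin{Lem}\label{lem:net}
Let $N\ge1$ and $A=3N^2$. There is a $b\in(0,\frac13)$ such that, for every odd $n\le N$ and every $\La$ with $\re\La\ge0$, the system (\ref{net1})--(\ref{constr}) has only the trivial solution.
\end{Lem}

\begin{proof}
Equations (\ref{net1}), (\ref{net2}) commute with the shift $k\mapsto k+2$. We may therefore assume that the solution is multiplied by $e^{2i\theta}$ under this shift, where $\theta=\pi j/n$, $0\le j<n$. The conditions (\ref{constr}) only concern the component with $j=0$. Put
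\[
p_k=\tfrac12(z_k^++z_k^-),\qquad F_k=4p_k+A_km_k,\qquad \rho=\La+1,\qquad W=\rho^2-1=\La(\La+2).
\]
Then (\ref{net1}) reads $\rho z_k^\pm-z_{k\pm1}^\mp=F_k$, which implies
\begin{equation}\label{Wz}
Wz_k^\pm=\rho F_k+F_{k\pm1}.
\end{equation}

\emph{The case $j=0$.} The first condition in (\ref{constr}) gives $p_1=-p_0/b$, and (\ref{net1}) at $k=0$ gives $(\La-3)p_0=p_1$. As $b<\frac13$, it follows that $p_0=p_1=0$. Then $m_1=0$ by (\ref{net1}) at $k=1$, and $m_0=0$ by (\ref{net2}). The differences $o_k=z_k^+-z_k^-$ satisfy $\rho\,o_0=-o_1$, while the second condition in (\ref{constr}) gives $o_0=o_1$. Hence $(\La+2)o_0=0$, and $z=0$.

\emph{The case $j\ne0$, $\La=0$.} Now every $2$-periodic component of the solution must vanish. By (\ref{net2}), $m_k$ is constant, so $m=0$. By (\ref{Wz}), $F_{k+1}=-F_k$, so $F=0$ and $p=0$. Thus $z_k^+=z_{k+1}^-=-z_{k+1}^+$, and $z=0$.

\emph{The case $j\neq0$, $\La\ne0$.} Here $W\ne0$. Let $c=\cos\theta$ and $s=\sin\theta\ne0$. Write $p_k=e^{ik\theta}\hat p_{k\bmod2}$, and similarly for $F$ and $m$. Equation (\ref{net2}) becomes $c\hat m_1-\hat m_0=\La\hat p_0$ and $c\hat m_0-\hat m_1=\La b\hat p_1$, so that
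\[
s^2\hat m_1=-\La(c\hat p_0+b\hat p_1).
\]
We substitute this in the definition of $F_1$, and average (\ref{Wz}) over the two signs. The result is
\[
\begin{pmatrix}
W-4\rho&0&-c\\
-4c&W&-\rho\\
A\La c&A\La b-4s^2&s^2
\end{pmatrix}
\begin{pmatrix}\hat p_0\\ \hat p_1\\ \hat F_1\end{pmatrix}=0 .
\]
If this vector vanishes, then so do $m$, $F$ and, by (\ref{Wz}), $z$. The determinant is the quartic
\begin{equation}\label{quartic}
s^2\big[W(W-8\rho+16)+16s^2\big]+A\La\big[c^2W+b\big(W(\rho-4)-4s^2\big)\big].
\end{equation}
For $b=0$ it equals $s^2$ times
\begin{equation}\label{hurwitz}
\La^4+(G-4)\La^3+(2G-4)\La^2+16\La+16s^2,\qquad G=A\cot^2\theta .
\end{equation}
Because $n$ is \emph{odd}, $|\cot\theta|\ge\tan(\pi/2n)\ge\pi/2N$. Thus $G\ge3\pi^2/4>7$. By the Routh--Hurwitz criterion, all roots of a quartic $\La^4+a_3\La^3+a_2\La^2+a_1\La+a_0$ with positive coefficients have negative real part if $a_3a_2a_1>a_1^2+a_3^2a_0$. For (\ref{hurwitz}) we have
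\[
a_3a_2a_1-a_1^2-a_3^2a_0\ge16\,\big[G(G-4)-16\big]>0 .
\]
There are only finitely many pairs $(n,j)$, and the degree of (\ref{quartic}) does not depend on $b\ge0$. So all roots remain in $\re\La<0$ for small $b>0$.
\end{proof}

\begin{Rem}
The first bracket in (\ref{quartic}) is the characteristic polynomial of the fast problem in the class $\theta$, and it has unstable roots. The quotient of (\ref{quartic}) by its first term is the slow factor. It equals $1$ at $\La=0$, and its poles cancel these roots. For $\theta=\pi/2$ and $b=0$ the slow factor is identically $1$, and (\ref{hurwitz}) reduces to $(\La^2-2\La-4)^2$. This agrees with Theorem \ref{th:even}.
\end{Rem}

\subsection{Stable patterns of odd mode}

We now pass from the reduced problem to (\ref{sys}). The main result is stated in the original variables.

\begin{Theorem}\label{th:odd}
Let $0<d<D$, $\ell>0$ and $N\ge1$. There are smooth positive functions $\kon$, $\koff$ on $[0,\infty)$, with $\kon$ nondecreasing, such that (\ref{sys}), (\ref{onoff}) has a positive pattern of half-period $\ell$ with the following properties, for every odd $n\le N$.

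{\bf (i)} On $(0,n\ell)$ with Neumann conditions, the spectrum on perturbations of zero mass lies in $\{\re\la<0\}$. The solution of mode $n$ is asymptotically stable in $H^1$ among solutions of the same mass.

{\bf (ii)} On $\R/2n\ell\Z$, the spectrum on perturbations of zero mass lies in $\{\re\la<0\}$, except for the algebraically simple translation eigenvalue $0$. The solution with $n$ peaks is orbitally asymptotically stable in $H^1$ among solutions of the same mass.
\end{Theorem}

The case $d>D$ is obtained by exchanging $u$ and $v$.

\begin{proof}
We rescale to $\ell=d=1$ and use the family of section \ref{sec:family}, with $A$, $b$ as in Lemma \ref{lem:net} and $\delta$ as in Lemma \ref{lem:fast}. Fix an odd $n\le N$. We work on $\T_n$ and let $\eps\to0$. Constants in this proof do not depend on $\eps$ or $\la$.

\emph{The neutral modes.} Let $w$ solve $w''=aU'$ on $(0,1)$ with $w(0)=w(1)=0$, and extend it oddly about the integers. Then $w''=aU'$ on $\T_n$. The Green function of this Dirichlet problem is at most $1-x$, and $1-x=\O(\eps)$ on $J_1$. Hence (\ref{achoice}) and $\|y\|=\O(1)$ give $\max|w|=\O(\sqrt\eps)$. Consider the functionals
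\[
K_1=\int(\beta\phi+\mu/D)\,dx,\qquad K_2=\int\phi\,U'dx-\int(\beta\phi+\mu/D)\,w\,dx .
\]
Both are conserved by the linearized flow; for $K_2$ this follows from $LU'=0$ and $w''=aU'$. By the choice of $\delta$,
\begin{equation}\label{Uprime}
U'=\sum_{k}(-1)^k(e_k^+-e_k^-)+\O(\eps)\quad\text{in }L^2 .
\end{equation}
So the translation mode $(\phi,\mu)=(U',0)$ has $K_1=0$ and $K_2=4n+o(1)\ne0$. The space $\{K_1=0\}$ is thus the direct sum of the span of this mode and the invariant subspace
\[
Y=\{K_1=K_2=0\}.
\]
Even perturbations of zero mass belong to $Y$. It is therefore enough to show that, for small $\eps$, there is no eigenfunction in $Y$ with $\re\la\ge0$. The nonlinear statements then follow from the principle of linearized stability \cite[section 5.1]{henry}.

\emph{The decomposition.} Suppose that such eigenfunctions exist along a sequence $\eps\to0$. We write
\[
\la=\delta^2\La,\qquad\mu=\beta\sqrt\eps\,m,\qquad\phi=\delta^{-2}\sum_{k,\pm}z_k^\pm\tilde e_k^\pm+\phi^\perp,\qquad\phi^\perp\in E^\perp,
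\]
and put $M=\max|m|+\max|m'|$. The layers $J_k^\pm$ lie within distance $\O(\eps)$ of $k$. So (\ref{weights}) and Lemma \ref{lem:fast} imply
\[
a\mu=\sum_{k,\pm}A_k\,m(k)\,\tilde e_k^\pm+\O(\eps M)\quad\text{in }L^2 .
\]
We project the first equation of (\ref{lin}) onto $E$ and $E^\perp$. As $\re\la\ge0$ and $L\le-\delta$ on $E^\perp$, we find
\begin{equation}\label{proj}
\La z_k^\pm=(\I_\eps z)_k^\pm+A_k\,m(k)+\O(\eps M),\qquad\|\la\phi^\perp\|+\delta\|\phi^\perp\|=\O(\eps M).
\end{equation}
The second equation of (\ref{lin}) is $m''-\la m/D=\la\phi/\sqrt\eps$. It takes the form
\begin{equation}\label{slow}
m''-\frac\la D\,m=\sum_{k,\pm}\La z_k^\pm\,\frac{e_k^\pm}{\sqrt\eps}+\O\big(\sqrt\eps\,(M+|\La z|)\big)\quad\text{in }L^2 .
\end{equation}

For all $\la$ with $\re\la\ge0$ we have
\begin{equation}\label{green}
\max|m'|\le C\,\|m''-\la m/D\|_{L^1}.
\end{equation}
This is clear for $\la=0$. Otherwise, let $\kappa=\sqrt{\la/D}$, so that $|\im\kappa|\le\re\kappa$. The derivative of the periodic Green function has modulus $|\sinh\kappa x|/|2\sinh\kappa n|$ with $|x|\le n$. This is bounded, because
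\[
|\sinh\kappa x|^2=\sinh^2(x\re\kappa)+\sin^2(x\im\kappa)\le2\sinh^2(n\re\kappa)\le2|\sinh\kappa n|^2 .
\]
By (\ref{weights}), (\ref{slow}) and (\ref{green}), $M\le C(|\La z|+\max|m|)$ for small $\eps$. If $z$ and $m$ both vanished, so would $\phi^\perp$, by (\ref{proj}). We may therefore normalize by
\begin{equation}\label{norm}
|z|+|\La z|+\max|m|=1 .
\end{equation}
Then $M$ is bounded. Along a subsequence, $m\to m_*$ uniformly, $z\to z_*$ and $\La z\to\sigma$, and either $|\La|\to\infty$ or $\La$ converges.

\emph{The case $|\La|\to\infty$.} Here $z_*=0$, and (\ref{proj}) gives $\sigma_k^\pm=A_km_*(k)$. We multiply (\ref{slow}) by $\bar m$, integrate, and take the real part. By (\ref{weights}),
\[
\|m'\|^2+\frac{\re\la}D\|m\|^2+2Ab\sum_{k\ {\rm odd}}|m_*(k)|^2=o(1).
\]
Thus $m_*$ is constant and vanishes at $x=1$. It follows that $m_*=0$ and $\sigma=0$, which contradicts (\ref{norm}).

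\emph{The case $\La\to\La_*$.} Now $\re\La_*\ge0$ and $\la\to0$. In the limit, (\ref{proj}) becomes (\ref{net1}) for $z_*$ and $m_k=m_*(k)$. By (\ref{weights}) and (\ref{slow}), $m_*$ is affine between the integers, and its slope jumps at $k$ by $\La_*b_k(z_{*k}^++z_{*k}^-)$. This is (\ref{net2}). Finally, (\ref{proj}) shows that
\[
\delta^2\phi=\sum_{k,\pm}z_k^\pm e_k^\pm+\O(\eps)\quad\text{in }L^2 .
\]
Letting $\eps\to0$ in $\delta^2K_1/\sqrt\eps=0$ gives the first condition in (\ref{constr}). Letting $\eps\to0$ in $\delta^2K_2=0$, and using (\ref{Uprime}) and $w\to0$, gives the second. By Lemma \ref{lem:net}, $z_*=0$ and $m_*=0$. This again contradicts (\ref{norm}).

So the assertion holds for all small $\eps$. As there are finitely many $n\le N$, one value of $\eps$ serves for all of them.
\end{proof}

\section{Discussion}\label{sec:dis}

\subsection{Hopf bifurcations}

Take a pattern from Theorem \ref{th:odd} and an odd $n$ with $3\le n\le N$, and replace $a$ by $\tau a$, $0<\tau\le1$. By Lemma \ref{lem:real} this changes the kinetics, but not the profile $U$. For small $\tau$ the operator $\LL_{\theta_n}$ is unstable, by continuity from $\tau=0$. For $\tau=1$ it is stable, and $0$ is never an eigenvalue. Hence there is a $\tau$ for which the solution of mode $n$ has a pair of nonzero imaginary eigenvalues. The competition between peaks is thus overcome by way of an oscillation. This cannot be detected by a criterion that only uses the family of stationary solutions and their masses, such as those in \cite{iom,bwhyf}.

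The dichotomy between even and odd modes resembles the odd-number limitation in delayed feedback control \cite{nak}, and the way in which it is evaded by a feedback with a complex phase \cite{ffghs}. In (\ref{lin}) the slow field acts as a feedback that vanishes at $\la=0$, and the phase is supplied by the Floquet multiplier.

\subsection{Specific kinetics and higher dimensions}

For a given model, such as the wave-pinning model of \cite{mje}, Theorem \ref{th:even} settles all even modes and the problem on the line. For each pattern it leaves only finitely many odd modes. Theorem \ref{th:reg} covers these if $f_v$ varies slowly, but not for sharp fronts. Theorem \ref{th:odd} shows that positivity of the rates and monotonicity of $\kon$ are not enough to exclude them. It remains open which further condition on $\koff$ would suffice. We have also not addressed the stability of several spots in a planar domain.

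\end{document}
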